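\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\okval}{\Delta^{\mathrm{val}}}
\newcommand{\ok}{\Delta^{\mathrm{val}}_{Y_\bullet}}
\newcommand{\nuY}{\nu_{Y_\bullet}}
\newcommand{\nuB}{\nu_{\mathrm{BDPP}}}
\newcommand{\hor}{\mathrm{hor}}
\DeclareMathOperator{\mult}{mult}
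\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Okounkov bodies and deformation equivalence]{Okounkov bodies associated to effective divisors\\ and deformation equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Okounkov body, Iitaka fibration, deformation of divisors, numerical Iitaka dimension}

\begin{abstract}
We determine exactly what the valuative Okounkov bodies of an effective divisor encode, on a normal projective variety in any characteristic and with no abundance assumption. Two effective $\Q$-Cartier divisors have the same bodies for all admissible flags if and only if, after multiplication by a positive integer, they lie in a connected family of effective divisors. We then measure how far this relation is from numerical equivalence. The collections of bodies arising in one numerical class are parametrized by countably many bounded convex sets, and the dimension of each set is at most the difference between the numerical Iitaka dimension and the Iitaka dimension. This bound is optimal. When the difference is zero, we recover the theorem of Choi--Park--Won on abundant divisors.
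\end{abstract}

\maketitle

\section{Introduction}

The construction of Okounkov \cite{Ok}, as developed by Lazarsfeld--Musta\c{t}\u{a} \cite{LM} and Kaveh--Khovanskii \cite{KK}, attaches a convex body in $\R^n$ to a big divisor and an admissible flag $Y_\bullet$ on an $n$-dimensional projective variety $X$. Choi--Hyun--Park--Won \cite{CHPW} studied two extensions to a divisor $D$ which is not big. The \emph{limiting Okounkov body} is obtained by approximating $D$ by big divisors. The \emph{valuative Okounkov body} $\ok(D)$, which is the subject of this paper, records the vanishing orders along $Y_\bullet$ of the effective divisors $\R$-linearly equivalent to $D$ (see Subsection \ref{oksubsec}).

\medskip

A basic problem is to decide when two divisors have the same bodies for all flags. Suppose for the moment that $X$ is smooth and complex. For big divisors the answer is numerical equivalence, by \cite[Proposition 4.1]{LM} and Jow's theorem \cite[Theorem A]{Jow}. The answer is the same for limiting bodies \cite[Theorem C]{CHPW}, and there are local versions due to Ro\'e \cite{Roe} and Choi--Park--Won \cite{CPW2}. Valuative bodies, however, are not numerical invariants. The strongest result on them that we know is that of Choi--Park--Won \cite[Theorem A and Proposition 4.9]{CPW}: effective divisors with the same valuative bodies are numerically equivalent, and the converse holds for \emph{abundant} divisors. Here abundance means that the Iitaka dimension $\kappa(D)$ equals the numerical Iitaka dimension $\nuB(D)$ of \cite{BDPP}. They also settle the case where $\Pic(X)$ is finitely generated \cite[Corollary 4.12]{CPW}.

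\medskip

Our first result solves the problem for all effective divisors. From now on $X$ is a normal projective variety over an algebraically closed field of any characteristic. Two effective Cartier divisors are \emph{deformation equivalent} if they lie in the same connected component of the scheme $\Div_X$ of effective Cartier divisors on $X$. We write $D\preceq D'$ if $D'-D$ is $\R$-linearly equivalent to an effective divisor.

\begin{theoremalpha}\label{main1}
Let $D,D'$ be effective $\R$-Cartier $\R$-divisors on $X$. Let $\phi\colon X'\to Z$ be an Iitaka fibration of $D$, defined on a birational model $f\colon X'\to X$. The following are equivalent:
\begin{enumerate}
\item $\ok(D)=\ok(D')$ for every admissible flag $Y_\bullet$ on $X$.
\item $D=\sum c_iD_i$ and $D'=\sum c_iD_i'$, where $c_i\in\R_{>0}$ and $D_i,D_i'$ are deformation equivalent effective Cartier divisors for each $i$.
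\item $|(1-s)D+sD'|_\R\neq\emptyset$ for every $s\in\R$.
\item $D\equiv D'$, and no component of $f^*(D'-D)$ dominates $Z$.
\item There are a morphism $a\colon X\to B$ to an abelian variety, an ample $\R$-divisor $H$ on $B$ and a numerically trivial $\R$-divisor $N$ on $B$ such that $a^*H\preceq D$ and $D'-D\sim_\R a^*N$.
\end{enumerate}
If $D,D'$ are $\Q$-divisors, these conditions hold if and only if $mD$ and $mD'$ are deformation equivalent Cartier divisors for some integer $m>0$.
\end{theoremalpha}

For big $D$, condition (4) is numerical equivalence, and for $\kappa(D)=0$ it reads $D=D'$. In \cite[Section 4]{CPW} the bodies are shown to determine the numerical class, the Iitaka fibration and the asymptotic fixed part $N_s(D)$. These three invariants together do not determine the bodies (Example \ref{ex2}).

\medskip

We next ask how many different collections of bodies a numerical class can carry. For $\xi\in N^1(X)_\R$, let $|\xi|$ be the set of effective $\R$-Cartier $\R$-divisors of class $\xi$. Write $D\asymp D'$ if $D\preceq cD'$ and $D'\preceq cD$ for some $c>0$. The equivalence classes of $\asymp$ in $|\xi|$ are convex sets, which we call \emph{cells}. The Iitaka dimension is constant on each cell.

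\begin{theoremalpha}\label{main2}
Let $\xi\in N^1(X)_\R$ with $|\xi|\ne\emptyset$. For each cell $\cC\subseteq|\xi|$ there are an integer $\delta=\delta(\cC)\geq0$ and an affine map $\pi$ from $\cC$ onto a bounded open convex subset of $\R^\delta$ such that the following hold.
\begin{enumerate}
\item Let $D\in\cC$. An effective $\R$-Cartier $\R$-divisor $D'$ satisfies $\ok(D')=\ok(D)$ for every admissible flag $Y_\bullet$ if and only if $D'\in\cC$ and $\pi(D')=\pi(D)$.
\item For $D\in\cC$ we have
\[
\delta(\cC)\le\nuB(D)-\kappa(D).
\]
\item There are at most countably many cells. One of them, $\cC_{\max}$, is the largest: for $D\in\cC_{\max}$ and $D'\in|\xi|$ we have $D'\preceq cD$ for some $c>0$. All members of $|\xi|$ have the same valuative Okounkov bodies if and only if $\delta(\cC_{\max})=0$.
\item A single flag computes $\pi$. Namely, there are a smooth alteration $g\colon\widetilde X\to X$, birational in characteristic zero, and an admissible flag $\widetilde Y_\bullet$ on $\widetilde X$ such that
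\[
\okval_{\widetilde Y_\bullet}(g^*D)\subseteq\{\pi(D)\}\times\R^{n-\delta}\quad\text{for every }D\in\cC.
\]
\end{enumerate}
\end{theoremalpha}

Equality in (2) occurs for all values $0\le\kappa(D)<\nuB(D)<n$ (Example \ref{ex1}). If $|\xi|$ contains an abundant divisor, then (2) forces $\delta(\cC_{\max})=0$. We thus obtain \cite[Theorem A]{CPW}, now for normal varieties in every characteristic (Corollary \ref{abundant}).

\medskip

The proofs in \cite{Jow} and \cite{CPW} recover intersection numbers with curves from slices of the bodies. We use only their projections to the first coordinate axis, together with an approximation of the positive part of $D$ by multiples of prime divisors. This also gives a criterion for the bodies of $D$ to fit, up to translation, inside those of $D'$ (Theorem \ref{contain}). The harder point is the bound in Theorem \ref{main2}. It rests on Proposition \ref{key}, which concerns numerically trivial divisors supported on a divisor of Iitaka dimension zero. For a two-dimensional space of such divisors, this is essentially Totaro's theorem on three disjoint divisors \cite[Theorem 2.1]{To}; see also Pereira \cite{Pe} and Bogomolov--Pirutka--Silberstein \cite{BPS}. The idea of combining morphisms to abelian varieties with the Hodge index theorem comes from \cite{To} and \cite{BPS}.

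\medskip

Section \ref{prelimsec} fixes notation and records basic facts. Section \ref{approxsec} contains the approximation by prime divisors, and Section \ref{defsec} the proof of Theorem \ref{main1}. Numerically trivial divisors are studied in Section \ref{trivsec}. In Section \ref{classsec} we prove Theorem \ref{main2} and give the examples.

\section{Preliminaries}\label{prelimsec}

\subsection{Conventions}
The ground field $k$ is algebraically closed, varieties are integral, and $X$ is a normal projective variety of dimension $n\ge1$. The letter $A$ denotes an ample Cartier divisor on the variety at hand. A \emph{Weil divisor} has real coefficients. A \emph{divisor} is an $\R$-Cartier Weil divisor, and a \emph{$\Q$-divisor} is always $\Q$-Cartier.

Among the Weil divisors supported on a fixed reduced divisor, the $\R$-Cartier ones, the numerically trivial ones and the $\R$-linearly trivial ones form subspaces defined over $\Q$. We use this freely. For instance, every effective divisor has the same support as some effective Cartier divisor.

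An \emph{alteration} of $X$ is a generically finite surjective morphism from a normal projective variety. By \cite[Theorem 4.1]{dJ}, any proper closed subset of $X$ pulls back into a simple normal crossing divisor on some smooth alteration. In characteristic zero a log resolution can be used instead.

Let $h\colon V'\to V$ be a surjective morphism of integral noetherian schemes with $V$ normal. If $h$ is integral, or is proper and generically finite, then
\begin{equation}\label{integral}
\cO(V')\text{ is integral over }\cO(V).
\end{equation}
Indeed, the minimal polynomial of an element of $\cO(V')$ over the function field of $V$ has its coefficients in every local ring of $V$.

\subsection{Iitaka fibration}
Let $D$ be an effective Weil divisor. The spaces $R_m(D):=H^0(X,\cO_X(\lfloor mD\rfloor))\subseteq k(X)$ increase with $m$, and their union is $\cO(X\setminus\Supp D)$. Let $K(D)$ be the fraction field of this ring. Its transcendence degree over $k$ is the Iitaka dimension $\kappa(D)$. The ring is integrally closed in $k(X)$, so $K(D)$ is algebraically closed in $k(X)$.

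\begin{lemma}\label{rational}
Let $D,G$ be effective Weil divisors.
\begin{enumerate}
\item If $G\sim_\R D$ and $0<t<1$, then $(1-t)D+tG$ is a convex combination of Weil divisors $D+\frac1m\dv(u)$ with $0\neq u\in R_m(D)$, each having support $\Supp(D+G)$. In particular, $G-D$ is a real combination of divisors of elements of $K(D)^*$.
\item If $G\preceq cD$ for some $c>0$, then $K(G)\subseteq K(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $V$ be the space of $\R$-linearly trivial divisors supported on $\Supp(D+G)$. Those $\theta\in V$ for which $D+\theta$ is effective with support $\Supp(D+G)$ form an open neighborhood of $t(G-D)$. Write $t(G-D)$ as a convex combination of rational points of this neighborhood.

(2) Apply (1) to a member of $|D|_\R$ which is $\ge G/c$. We get $u\in R_m(D)$ with $\Supp(mD+\dv u)\supseteq\Supp G$. If $v\in R_l(G)$, then $vu^j\in R_{jm}(D)$ for $j\gg0$, so $v\in K(D)$.
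\end{proof}

An \emph{Iitaka fibration} of $D$ consists of normal projective varieties $X',Z$, a birational morphism $f\colon X'\to X$, and a surjective morphism $\phi\colon X'\to Z$ with $k(Z)=K(D)$. We allow $Z$ to be a point. The generic fiber of $\phi$ is geometrically irreducible. A prime divisor on $X'$ is \emph{horizontal} if it dominates $Z$. We write $G^\hor$ for the horizontal part of a Weil divisor $G$ on $X'$, and call $G$ \emph{vertical} if $G^\hor=0$.

\begin{lemma}\label{iitaka}
Let $D$ be an effective divisor, with an Iitaka fibration as above.
\begin{enumerate}
\item If $G\in|D|_\R$, then $(f^*G)^\hor=(f^*D)^\hor$. Hence $(f^*G)^\hor\le c\,(f^*D)^\hor$ for every effective divisor $G\preceq cD$, where $c>0$.
\item Let $\psi\colon X'\to\PP^N$ be a morphism such that the function field of $\psi(X')$ lies in $K(D)$. Then $\psi^*\cO(1)\cong\cO(M)$ for a Cartier divisor $M$ with $M\le mf^*D$ for $m\gg0$.
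\item A rational function on $X'$ whose horizontal poles lie in $\Supp f^*D$ belongs to $K(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma \ref{rational} (1). For (2), clear denominators to write $\psi=[u_0:\dots:u_N]$ with $u_i\in R_m(D)$. Then take for $M$ the coefficientwise maximum of the divisors $-\dv(u_i)$ on $X'$, over the nonzero $u_i$.

For (3), the polar divisor $G$ of such a function satisfies $G\le cf^*D+\phi^*H$ for some $c>0$ and some effective very ample divisor $H$ on $Z$. By (2), $G\preceq c'f^*D$ for some $c'>0$. Thus the function lies in $K(G)\subseteq K(f^*D)=K(D)$.
\end{proof}

\subsection{The $s$-decomposition}
For an effective Weil divisor $D$, let $N_s(D)$ be the coefficientwise infimum of the members of $|D|_\R$, and put $P_s(D):=D-N_s(D)\geq 0$. Then $|D|_\R=|P_s(D)|_\R+N_s(D)$. The moving parts
\[
M_m:=\max\{-\dv(u)\mid 0\ne u\in R_m(D)\}
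\]
form a superadditive sequence. Together with Lemma \ref{rational} (1), this gives
\begin{equation}\label{moving}
0\le M_m\le mP_s(D),\qquad \lim_{m\to\infty}\tfrac1mM_m=P_s(D).
\end{equation}

\subsection{Numerical Iitaka dimension}
For a nef divisor $Q$, put $\nu(Q):=\max\{d\mid Q^d\cdot A^{n-d}>0\}$. This number is independent of $A$ and is unchanged by pulling back to an alteration. If $Q,Q'$ are nef and $cQ'-Q$ is pseudoeffective for some $c>0$, then $\nu(Q)\le\nu(Q')$.

For a pseudoeffective divisor $D$, let $\nuB(D)$ be the largest $d$ such that
\[
\langle D^d\rangle\cdot A^{n-d}:=\lim_{\eps\to0+}\ \sup_{f,Q}\ Q^d\cdot(f^*A)^{n-d}>0.
\]
Here $f\colon X'\to X$ runs over the birational morphisms from normal projective varieties, and $Q$ over the nef divisors with $f^*(D+\eps A)-Q$ pseudoeffective. For smooth complex varieties this is the invariant of \cite{BDPP} used in \cite{CPW} and \cite{CP}. It depends only on the numerical class of $D$, and equals $\nu(D)$ if $D$ is nef. The definition gives
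\begin{equation}\label{nulower}
\nu(Q)\le\nuB(D)\quad\text{if $Q$ is nef and $Q\preceq cf^*D$ for some $c>0$.}
\end{equation}

We recall two facts from intersection theory. First, a product $D_1\cdots D_m$ of $\Q$-divisors is represented by a cycle supported on $\bigcap\Supp D_i$ \cite[Chapter 2]{Fu}. Second, if $Q_1,\dots,Q_{n-2}$ are nef, then the form $q(\alpha,\beta)=\alpha\cdot \beta\cdot Q_1\cdots Q_{n-2}$ on $N^1(X)_\R$ has at most one positive eigenvalue, by the Hodge index theorem. Working modulo the kernel of $q$, we deduce:
\begin{itemize}
\item[(H)] If $q(\alpha,\alpha)=q(\alpha,\beta)=0$ and $q(\alpha,\cdot)\ne0$, then $q(\beta,\beta)\le0$. If moreover $q(\beta,\beta)=0$, then $q(\beta,\cdot)$ is a multiple of $q(\alpha,\cdot)$.
\end{itemize}

\begin{lemma}\label{hodge}
Let $1\le c<n$, and let $Q_1,\dots,Q_c,L$ be nef divisors with every $L-Q_i$ nef. If $Q_1\cdots Q_c\cdot A^{n-c}>0$ and $Q_1\cdots Q_c\cdot L\cdot A^{n-c-1}=0$, then $\nu(L)=c$.
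\end{lemma}

\begin{proof}
Clearly $\nu(L)\ge c$. We show by induction that $L^{i+1}\cdot Q_{i+1}\cdots Q_c\cdot A^{n-c-1}=0$ for $0\le i\le c$. The case $i=0$ is assumed. For $i\ge1$, put
\[
q(\alpha,\beta):=\alpha\cdot \beta\cdot L^{i-1}\cdot Q_{i+1}\cdots Q_c\cdot A^{n-c-1}.
\]
By induction $0\le q(Q_i,Q_i)\le q(Q_i,L)=0$. Also $q(Q_i,A)\ge Q_1\cdots Q_c\cdot A^{n-c}>0$. So (H) gives $q(L,L)=0$, as required.
\end{proof}

\subsection{Okounkov bodies}\label{oksubsec}
An \emph{admissible flag} is a chain of subvarieties $X=Y_0\supseteq\dots\supseteq Y_n=\{x\}$ with $Y_i$ of codimension $i$ and smooth at $x$ for $0\le i\le n$. Since $X$ is normal, every prime divisor occurs as $Y_1$. Taking successive orders of vanishing of local equations at $x$ defines a linear map $\nuY$ from Weil divisors to $\R^n$. Its first coordinate is $\mult_{Y_1}$, and it sends effective Weil divisors into $\R^n_{\ge0}$. The \emph{valuative Okounkov body} is
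\[
\ok(D):=\overline{\nuY(|D|_\R)}\subseteq\R^n_{\geq 0}.
\]
For an ample $\Q$-divisor $L$ this is the usual Okounkov body, by Lemma \ref{rational} (1). It is then compact, depends only on the numerical class of $L$, and has volume $L^n/n!$ (see \cite[Theorem A and Proposition 4.1]{LM} and \cite{Bo}).

For effective Weil divisors $D,G$ and $t>0$, the definition gives
\begin{equation}\label{subadd}
\begin{aligned}
\ok(tD+G)&\supseteq t\,\ok(D)+\nuY(G),\\
\ok(D)&=\ok(P_s(D))+\nuY(N_s(D)).
\end{aligned}
\end{equation}
Taking $G$ with $D+G$ an ample Cartier divisor shows that $\ok(D)$ is compact. If $Y_1=S$, the projection of $\ok(D)$ to the first axis is an interval with left endpoint $\mult_SN_s(D)$ and length
\[
w_S(D):=\sup\{s\ge0\mid sS\preceq P_s(D)\}.
\]

\section{Approximation by prime divisors}\label{approxsec}

In this section we show that the widths $w_S(D)$ control the positive part of $D$. No Cartier assumption is needed.

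\begin{lemma}\label{prime}
Let $D$ be an effective Weil divisor with $P:=P_s(D)\ne0$, and let $0<t<1$. Then $tP\preceq sS\preceq P$ for some prime divisor $S$ and some $s>0$.
\end{lemma}

\begin{proof}
Put $b:=\sqrt t$. By \eqref{moving} we can choose $m$ such that $M_m\ge bmP$ and $R_m(D)$ generates the field $K(D)$. Let $Z$ be the normalized image of the rational map given by $R_m(D)$, and $X'$ its normalized graph. We obtain an Iitaka fibration $\phi\colon X'\to Z$ with $f\colon X'\to X$. If $H$ is the hyperplane class on $Z$, then $M_m\sim f_*\phi^*H$. As $M_m\ne0$, we have $\dim Z\ge1$.

We claim that $b\,\phi^*H\preceq s'S'\preceq\phi^*H$ for some $s'>0$ and some prime divisor $S'$ which is not $f$-exceptional. If $\dim Z\ge2$, the preimage in $X'$ of a general hyperplane is irreducible, by Bertini's irreducibility theorem, which holds in every characteristic \cite[Chapter I, \S6]{Jou}. Hence $\phi^*H\sim s'S'$. If $\dim Z=1$, then $\phi^*z$ is a multiple of a prime divisor $S'$ for a general point $z\in Z$. Choose a real number $e$ with $b\deg H<e<\deg H$. Divisors of positive degree on $Z$ are ample, so $bH\preceq ez\preceq H$. Pulling back proves the claim.

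Pushing forward, we find
\[
tmP\le bM_m\preceq s'f_*S'\preceq M_m\le mP.
\]
Take $S:=f_*S'$ and $s:=s'/m$.
\end{proof}

\begin{theorem}\label{contain}
For effective Weil divisors $D,D'$ on $X$, the following are equivalent:
\begin{enumerate}
\item $\ok(D')$ contains a translate of $\ok(D)$ for every admissible flag $Y_\bullet$.
\item $w_S(D)\le w_S(D')$ for every prime divisor $S$ on $X$.
\item $tP_s(D)\preceq P_s(D')$ for every $0<t<1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $P,P'$ for the two positive parts. The implication $(1)\Rightarrow(2)$ is clear.

$(2)\Rightarrow(3)$ We may assume $P\ne0$. Given $t$, take $S$ and $s$ as in Lemma \ref{prime}. Then $s\le w_S(D)\le w_S(D')$, so $tsS\preceq P'$. Hence $t^2P\preceq P'$ for every $0<t<1$.

$(3)\Rightarrow(1)$ Write $P'\sim_\R tP+G_t$ with $G_t\ge0$. By \eqref{subadd},
\[
t\,\ok(P)+\nuY(G_t)\subseteq\ok(P').
\]
The vectors $\nuY(G_t)$ are therefore bounded. Let $t\to1$ along a sequence for which they converge, and apply the second formula of \eqref{subadd}.
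\end{proof}

The limiting argument in the last step is that of \cite[Proposition 4.1]{LM} and \cite[Proposition 4.2]{CPW}.

\begin{corollary}\label{line}
For effective Weil divisors $D,D'$ on $X$, the following are equivalent:
\begin{enumerate}
\item $\ok(D)=\ok(D')$ for every admissible flag $Y_\bullet$.
\item For every admissible flag, the two bodies have the same projection to the first axis.
\item $tD\preceq D'$ and $tD'\preceq D$ for every $0<t<1$.
\item $|(1-s)D+sD'|_\R\ne\emptyset$ for every $s\in\R$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $s>1$ we have $(1-s)D+sD'=s(D'-tD)$ with $t=1-1/s$, and the case $s<0$ is symmetric. So $(3)\Leftrightarrow(4)$. Trivially $(1)\Rightarrow(2)$.

Assume (2). The left endpoints of the projections give $N_s(D)=N_s(D')$. Their lengths give $tP_s(D)\preceq P_s(D')$, by Theorem \ref{contain}. Thus $tD\preceq D'$, and (3) follows by symmetry.

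Assume (3). The limiting argument above, applied to $D$ and $D'$, yields $v,v'\in\R^n_{\ge0}$ with
\[
\ok(D)+v\subseteq\ok(D'),\qquad\ok(D')+v'\subseteq\ok(D).
\]
The bodies are compact and nonempty, so $v+v'=0$. Hence $v=v'=0$, which is (1).
\end{proof}

\section{Deformation equivalence and Okounkov bodies}\label{defsec}

This section proves Theorem \ref{main1}. We start with a variant of the Albanese argument of \cite{To}. Pull-backs along non-surjective morphisms are understood as divisor classes.

\begin{lemma}\label{albanese}
Let $\lambda$ be a numerically trivial $\Q$-divisor on $X$. There is a morphism $a_\lambda\colon X\to B_\lambda$ to an abelian variety with the following properties.
\begin{enumerate}
\item $m\lambda\sim a_\lambda^*N$ for some integer $m>0$ and some $N\in\Pic^0(B_\lambda)$.
\item For every alteration $h\colon X'\to X$, the morphism $a_\lambda\circ h$ contracts every curve disjoint from $\Supp h^*\lambda$.
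\end{enumerate}
\end{lemma}

\begin{proof}
As $X$ is normal and projective, $\Pic^0(X)_{\mathrm{red}}$ is an abelian variety, and it contains the class of a multiple $m\lambda$ (see \cite[Sections 9.5 and 9.6]{Kl}). After replacing $m$ by a multiple, the closure of the subgroup generated by this class is an abelian subvariety $\widehat B$. Let $B_\lambda$ be its dual. The normalized Poincar\'e bundle on $X\times\widehat B$ defines a morphism $a_\lambda\colon X\to B_\lambda$ such that $a_\lambda^*$ is the inclusion of $\Pic^0(B_\lambda)=\widehat B$ in $\Pic^0(X)$. This gives (1).

Let $C$ be the normalization of a curve as in (2), and $\gamma\colon C\to X$ the induced map. The homomorphism $\gamma^*\colon\widehat B\to\Pic^0(C)$ kills $m\lambda$, so it vanishes by density. Its dual is the homomorphism $\Alb(C)\to B_\lambda$ induced by $a_\lambda\circ\gamma$. Hence $a_\lambda\circ\gamma$ is constant.
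\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The equivalence $(1)\Leftrightarrow(3)$ is part of Corollary \ref{line}. By the same corollary, (3) can be restated as
\begin{equation}\label{star}
tD\preceq D'\quad\text{and}\quad tD'\preceq D\qquad\text{for all }0<t<1.
\end{equation}

\smallskip
\noindent$(3)\Rightarrow(4)$ By \eqref{star}, both $D'-D$ and $D-D'$ are pseudoeffective. The pseudoeffective cone contains no line, so $D\equiv D'$. By Lemma \ref{rational} (2), $K(D)=K(D')$, so $\phi$ is an Iitaka fibration of both divisors. Applying Lemma \ref{iitaka} (1) to \eqref{star} and letting $t\to1$, we get $(f^*D)^\hor=(f^*D')^\hor$.

\smallskip
\noindent$(4)\Rightarrow(5)$ Having vertical pull-back is a linear condition defined over $\Q$. So $D'-D$ is a real combination of numerically trivial $\Q$-divisors $\lambda_i$ with $f^*\lambda_i$ vertical. Let $a\colon X\to B$ be the product of the morphisms $a_{\lambda_i}$. Then $D'-D\sim_\R a^*N$ with $N\equiv0$.

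A general fiber of $\phi$ misses all $\Supp f^*\lambda_i$, so its image in $B$ is finite by Lemma \ref{albanese} (2). Hence the image of $X'$ in $Z\times B$ is generically finite over $Z$. Since $K(D)$ is algebraically closed in $k(X)$, the function field of $a(X)$ lies in $K(D)$. Fix a very ample divisor $H_0$ on $B$. Applying Lemma \ref{iitaka} (2) and pushing forward to $X$, we obtain a Cartier divisor $M$ with
\begin{equation}\label{dominate}
a^*H_0\sim M\le mD\quad\text{for all }m\gg0.
\end{equation}
So (5) holds with $H=H_0/m$.

\smallskip
\noindent$(5)\Rightarrow(3)$ We have $(1-s)D+sD'\sim_\R(D-a^*H)+a^*(H+sN)$, and $H+sN$ is ample for every $s\in\R$.

\smallskip
\noindent$(4)\Rightarrow(2)$ Suppose first that $D,D'$ are $\Q$-divisors. Carry out the proof of $(4)\Rightarrow(5)$ with the single divisor $\lambda=D'-D$. For sufficiently large and divisible $m$, the divisor $G:=mD-M$ from \eqref{dominate} is effective and Cartier, and
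\[
mD\sim G+a^*H_0,\qquad mD'\sim G+a^*(H_0+N_0)
\]
for some $N_0\in\Pic^0(B)$. Let $\tau_y$ denote translation by $y\in B$. As $H_0$ is ample, $H_0+N_0\sim\tau_b^*H_0$ for some $b\in B$. The pairs $(y,\Theta)\in B\times|H_0|$ with $\tau_y(a(X))\not\subseteq\Theta$ form an irreducible open set which surjects onto $B$. This set parametrizes the family of effective Cartier divisors $G+a^*\tau_y^*\Theta$, which meets both $|mD|$ and $|mD'|$. Hence $mD$ and $mD'$ are deformation equivalent.

In general, consider the pairs of divisors $(G,G')$ such that $\Supp G\subseteq\Supp D$, $\Supp G'\subseteq\Supp D'$, $G\equiv G'$, and $f^*(G'-G)$ is vertical. They form a finite-dimensional space defined over $\Q$. So $(D,D')$ is a convex combination of rational pairs $(G,G')$ in this space which are effective and have the same supports as $D$ and $D'$. For such a pair $K(G)=K(D)$, and the previous paragraph applies.

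\smallskip
\noindent$(2)\Rightarrow(3)$ The relation \eqref{star} is transitive and is preserved by positive combinations. Two closed points in a connected component of $\Div_X$ are joined by a chain of curves. So we may assume that $D,D'$ are the fibers over $y,y'$ of a relative effective Cartier divisor on $X\times T^\circ$, where $T^\circ$ is open in a smooth projective curve $T$. Let $\mathcal D$ be the closure of its cycle in $X\times T$. The linear map $\theta\mapsto \mathrm{pr}_{1*}(\mathrm{pr}_2^*\theta\cdot\mathcal D)$ from divisors on $T$ to Weil divisors on $X$ preserves effectivity and linear equivalence. It sends $y$ to $D$ and $y'$ to $D'$. For $t<1$ we have $ty\preceq y'$ and $ty'\preceq y$ on $T$ by degree, and \eqref{star} follows.

\smallskip
The last two steps also prove the assertion on $\Q$-divisors.
\end{proof}

\section{Numerically trivial divisors and Iitaka fibrations}\label{trivsec}

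Here we prepare the proof of the bound in Theorem \ref{main2}. In this section a divisor and its pull-back to an alteration are denoted by the same letter.

\subsection{Split divisors}
For a $\Q$-divisor $\lambda$, let $\lambda^+$ and $\lambda^-$ be its coefficientwise positive and negative parts, and put $|\lambda|:=\lambda^++\lambda^-$. We call $\lambda$ \emph{split} if $\lambda^+$ and $\lambda^-$ have disjoint supports. Equivalently, near each point either $\lambda$ or $-\lambda$ is effective. In that case $\lambda^\pm$ are $\Q$-Cartier, and their formation commutes with pull-back to alterations. If $m\lambda$ is Cartier, then $\lambda$ becomes split on the normalized blow-up of the fractional ideal $\cO_X+\cO_X(-m\lambda)$.

If $\lambda$ is split and numerically trivial, then $\lambda^+\equiv\lambda^-$. Hence $\lambda^+$ is nef, and every intersection number containing $\lambda^+$ twice is zero.

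Let $W$ be a finite-dimensional $\Q$-vector space of numerically trivial $\Q$-divisors. Its elements are actual divisors, not classes. Choose a basis $\lambda_1,\dots,\lambda_r$ and an alteration on which it is split, and put
\[
P_W:=|\lambda_1|+\dots+|\lambda_r|\equiv2(\lambda_1^++\dots+\lambda_r^+),\qquad\nu(W):=\nu(P_W).
\]
On a common alteration, any two choices of $P_W$ are each bounded by a multiple of the other. So $\nu(W)$ is independent of the choices, and so is $\nu(P_W+H)$ for any nef divisor $H$. Expanding the powers of $P_W$, we see that $\nu(W)\le r$, and that
\begin{equation}\label{full}
\nu(W)=r\iff r\le n\ \text{ and }\ \lambda_1^+\cdots\lambda_r^+\cdot A^{n-r}>0.
\end{equation}

Let $\Sigma\subseteq W\setminus\{0\}$ be finite. We say that a basis $\mu_1,\dots,\mu_r$ is \emph{adapted} to $\Sigma$ if each element of $\Sigma$ has all its coordinates $\ge1$ or all its coordinates $\le-1$. Such a basis exists: take a linear form $\ell$ with $|\ell|>1$ on $\Sigma$, and dualize a basis of linear forms close to $\ell$. If an adapted basis is split and $x\in\bigcap_i\Supp\mu_i^+$, then all $\mu_i$ are effective near $x$, and
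\begin{equation}\label{adapted}
|\lambda|\ge\mu_1+\dots+\mu_r\quad\text{near $x$, for every }\lambda\in\Sigma.
\end{equation}
In particular, $x$ then lies in the support of every $\lambda\in\Sigma$.

\medskip

The volume estimate in the next proof is the usual one bounding the dimension of a limiting Okounkov body (cf.\ \cite{Bo}, \cite{CHPW}).

\begin{lemma}\label{common}
Suppose that $X$ is smooth, that the members of $W$ are supported on a simple normal crossing divisor $E$, and that $W$ has a split basis. If some point $x$ lies in the support of every nonzero member of $W$, then $\nu(W)=\dim W$.
\end{lemma}

\begin{proof}
We may assume that $x$ is closed. Extend local equations of the components of $E$ through $x$ to a regular system of parameters $z_1,\dots,z_n$. Let $Y_i$ be the subvariety given near $x$ by $z_1=\dots=z_i=0$. For $\lambda\in W$, the vector $\nuY(\lambda)\in\Q^n$ lists the coefficients of $\lambda$ along these components, followed by zeros. So $\nuY$ is injective on $W$.

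Let $\lambda_1,\dots,\lambda_r$ be the split basis. If $\lambda=\sum t_i\lambda_i\in W$ with $|t_i|\le1$, then $P_W+\lambda$ is effective. For rational $\eps>0$ the divisor $P_W+\eps A$ is ample, so
\[
\ok(P_W+\eps A)=\ok(P_W+\lambda+\eps A)\supseteq\nuY(P_W+\lambda)+\eps\,\ok(A).
\]
Thus this body contains the sum of a fixed $r$-dimensional parallelepiped and a ball of radius proportional to $\eps$. Taking volumes, we get $(P_W+\eps A)^n\ge C\eps^{n-r}$ with $C>0$ independent of $\eps$. Hence $\nu(P_W)\ge r$.
\end{proof}

\subsection{The case of Iitaka dimension zero}
For a numerically trivial $\Q$-divisor $\lambda$, let $H_\lambda$ be the pull-back of an ample divisor by the morphism $a_\lambda$ of Lemma \ref{albanese}. On any alteration, $H_\lambda$ has degree zero on the curves disjoint from $\Supp\lambda$. On any alteration where $\lambda$ is split,
\begin{equation}\label{semiample}
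\lambda^++H_\lambda\ \text{ is semiample.}
\end{equation}
Indeed, $\lambda^++H_\lambda=\lambda^-+(H_\lambda+\lambda)$. Both $H_\lambda$ and $H_\lambda+\lambda$ are semiample by Lemma \ref{albanese} (1), and $\lambda^+,\lambda^-$ are disjoint.

\begin{lemma}\label{step}
Let $\dim W=c+1$ with $1\le c<n$, and suppose that the supports of the nonzero members of $W$ have no common point. Let $W'\subseteq W$ be a hyperplane with $\nu(W')=c$. Then $\nu(P_W+H_\lambda)=c$ for some $\lambda\in W\setminus W'$.
\end{lemma}

\begin{proof}
Choose a finite set $\Lambda\subseteq W\setminus\{0\}$, not contained in $W'$, whose supports have no common point. After rescaling, we may assume that the distinct elements $\lambda_1,\dots,\lambda_s$ of $\Lambda\setminus W'$ lie in one coset of $W'$. Let $\mu_1,\dots,\mu_c$ be a basis of $W'$ adapted to
\[
\Sigma:=(\Lambda\cap W')\cup\{\lambda_i-\lambda_j\mid i\ne j\}.
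\]
Pass to a birational model on which the $\mu_i$ and the $\lambda_j$ are split, and then to one on which the divisors $\mu_c-|\lambda_j|$ are split too. The supports of the members of $\Lambda$ still have no common point. Put
\[
G_j:=(\mu_c-|\lambda_j|)^+,\qquad T:=\bigcap_{i<c}\Supp\mu_i^+,
\]
with $T=X$ if $c=1$. Note that $0\le G_j\le\mu_c^+$.

Let $x\in T\cap\Supp\mu_c^+$. By \eqref{adapted}, $x$ lies on every member of $\Lambda\cap W'$. So $x\notin\Supp\lambda_j$ for some $j$, and $G_j=\mu_c^+$ near $x$. For $i\ne j$, \eqref{adapted} gives $|\lambda_i|=|\lambda_i-\lambda_j|\ge\mu_c$ near $x$, so $G_i=0$ near $x$. It follows that $T$ is disjoint from the sets
\begin{equation}\label{three}
\begin{gathered}
\Supp\Big(\mu_c^+-\sum\nolimits_iG_i\Big),\qquad \Supp G_j\cap\Supp(\mu_c^+-G_j),\\
\Supp G_j\cap\Supp\lambda_j
\end{gathered}
\end{equation}
for every $j$.

Consider the form $q(\alpha,\beta):=\alpha\cdot\beta\cdot\mu_1^+\cdots\mu_{c-1}^+\cdot A^{n-c-1}$. Since $T$ misses the first set in \eqref{three}, we have
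\[
\sum\nolimits_iq(G_i,A)=q(\mu_c^+,A),
\]
and this number is positive by \eqref{full} for $W'$. Fix $j$ with $q(G_j,A)>0$. Since $T$ misses the second set and $G_j$ is disjoint from $\mu_c^-$,
\[
q(G_j,G_j)=q(G_j,\mu_c^+)=q(G_j,\mu_c^-)=0.
\]
Also $q(\mu_c^+,\mu_c^+)=0$. By (H), $q(\mu_c^+,\cdot)$ is a multiple of $q(G_j,\cdot)$.

Since $T$ misses the third set, $q(G_j,\cdot)$ is given by a one-cycle disjoint from $\Supp\lambda_j$. It therefore vanishes on $\lambda_j^+$ and on $H_{\lambda_j}$, and so does $q(\mu_c^+,\cdot)$. Thus the nef divisor
\[
L:=\mu_1^++\dots+\mu_c^++\lambda_j^++H_{\lambda_j}
\]
satisfies $\mu_1^+\cdots\mu_c^+\cdot L\cdot A^{n-c-1}=0$. Lemma \ref{hodge} gives $\nu(L)=c$. As $\mu_1,\dots,\mu_c,\lambda_j$ is a basis of $W$, this is the assertion for $\lambda=\lambda_j$.
\end{proof}

\begin{proposition}\label{key}
Let $U\subseteq X$ be a nonempty open set with $\cO(U)=k$. If the members of $W$ are supported in $X\setminus U$, then $\nu(W)=\dim W$.
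\end{proposition}

\begin{proof}
By \eqref{integral}, we may replace $X$ by any alteration and $U$ by its preimage. Suppose that the assertion fails. Replace $W$ by a minimal subspace for which it fails, and write $\dim W=c+1$. A nonzero effective divisor is not numerically trivial, so $c\ge1$. By minimality, $\nu(W')=c$ for every hyperplane $W'\subseteq W$. Hence $\nu(W)=c\le n$.

It suffices to find an effective divisor of positive Iitaka dimension supported in $X\setminus U$. If $c=n$, then $P_W$ is nef and big, and we are done. So let $c<n$.

We may assume that $X$ is smooth, that $W$ is supported on a simple normal crossing divisor, and that $W$ has a split basis. By Lemma \ref{common}, the supports of the nonzero members of $W$ have no common point. By Lemma \ref{step}, the set of $\lambda\in W$ with $\nu(P_W+H_\lambda)=c$ lies in no hyperplane. So it contains a basis $\lambda_0,\dots,\lambda_c$. Pass to a model on which this basis is split, and put
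\[
P:=\sum\nolimits_i\lambda_i^+,\qquad L:=P+\sum\nolimits_iH_{\lambda_i}.
\]
We have $\nu(P)=\nu(P+H_{\lambda_i})=c$ for all $i$. Hence $P^c\cdot A^{n-c}>0$ and $P^c\cdot L\cdot A^{n-c-1}=0$, and Lemma \ref{hodge} gives $\nu(L)=c$.

By \eqref{semiample}, $L$ is semiample. It defines a morphism $\psi\colon X\to V$ onto a projective variety of dimension $c$, with $\psi_*\cO_X=\cO_V$. All summands of $L$ are nef, so each $a_{\lambda_i}$ contracts the fibers of $\psi$, and hence factors through $\psi$. Therefore $P=L-\sum H_{\lambda_i}\sim_\Q\psi^*P_V$ for a nef $\Q$-divisor $P_V$ on $V$. From $P^c\cdot A^{n-c}>0$ we get $P_V^c>0$, so $P_V$ is big. Thus $\kappa(P)=c>0$. But $P$ is effective and supported in $X\setminus U$, which contradicts $\cO(U)=k$.
\end{proof}

\subsection{The general case}
We now apply Proposition \ref{key} to the generic fiber of an Iitaka fibration.

\begin{proposition}\label{relative}
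Let $D$ be an effective divisor with $\kappa:=\kappa(D)$. Let $\phi\colon X'\to Z$, with $f\colon X'\to X$, be an Iitaka fibration of $D$, and let $H$ be ample on $Z$. Let $\lambda_1,\dots,\lambda_r$ be split numerically trivial $\Q$-divisors on $X'$, supported on $\Supp f^*D$, whose horizontal parts are linearly independent. Then $\kappa+r\le n$ and
\[
(\phi^*H)^\kappa\cdot\lambda_1^+\cdots\lambda_r^+\cdot A^{n-\kappa-r}>0.
\]
In particular, $\bigcap_i\Supp\lambda_i^+$ dominates $Z$, and $\kappa+r\le\nuB(D)$.
\end{proposition}

\begin{proof}
The displayed inequality is clear for $r=0$. So let $r\ge1$, which forces $\kappa<n$. The generic fiber $X'_\eta$ is a normal projective variety over $K:=K(D)$. By Lemma \ref{iitaka} (3), $\cO(X'_\eta\setminus\Supp f^*D)=K$.

Let $F$ be the normalization of $(X'_\eta\otimes_K\overline K)_{\mathrm{red}}$. It is a normal projective variety of dimension $n-\kappa$ over $\overline K$, and $F\to X'_\eta$ is integral and surjective. By \eqref{integral}, the preimage $U\subseteq F$ of $X'_\eta\setminus\Supp f^*D$ satisfies $\cO(U)=\overline K$. By \eqref{integral} and normality, a local equation on $X'_\eta$ which becomes a unit on $F$ is already a unit. So the divisors $\lambda_i|_F$ are linearly independent. They are split, and they are numerically trivial because a multiple of each $\lambda_i$ is algebraically trivial.

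Proposition \ref{key} over $\overline K$ and \eqref{full} now give $r\le n-\kappa$, and show that $\lambda_1^+\cdots\lambda_r^+\cdot A^{n-\kappa-r}$ has positive degree on $F$. Its degree on $X'_\eta$ is then positive too. Multiplying this degree by $H^\kappa$ gives the intersection number in the statement.

If $\bigcap_i\Supp\lambda_i^+$ did not dominate $Z$, that number would vanish. Finally, the nef divisor $Q:=\phi^*H+\sum\lambda_i^+$ has $\nu(Q)\ge\kappa+r$, and $Q\preceq cf^*D$ for some $c>0$ by Lemma \ref{iitaka} (2). So $\kappa+r\le\nuB(D)$ by \eqref{nulower}.
\end{proof}

\section{Okounkov bodies in a numerical class}\label{classsec}

We now combine Theorem \ref{main1} with Proposition \ref{relative}.

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{rational} (2), the members of $\cC$ have a common Iitaka fibration $\phi\colon X'\to Z$, with $f\colon X'\to X$. For any divisor $G$ on $X$, put
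\[
\pi(G):=(f^*G)^\hor.
\]
By Lemma \ref{iitaka} (1), the Weil divisors $\pi(D)$ with $D\in\cC$ all have the same support. They are effective, of degree at most $f^*\xi\cdot A^{n-1}$. So $\pi(\cC)$ is a bounded convex set of some finite dimension $\delta$.

This set is open in its affine span. Indeed, let $D,D'\in\cC$. For small $\eps>0$ we have $\frac12D\preceq(1+\eps)D-\eps D'\preceq2D$. So $(1+\eps)D-\eps D'\sim_\R D''$ for some $D''\in\cC$, and Lemma \ref{iitaka} (1) gives
\[
(1+\eps)\pi(D)=\pi(D'')+\eps\pi(D').
\]
Thus every segment in $\pi(\cC)$ ending at $\pi(D)$ can be prolonged within $\pi(\cC)$. The affine span will be identified with $\R^\delta$ in the proof of (4).

\smallskip
\noindent(1) If $D'$ has the same bodies as $D$, then $D'\equiv D$ and $D'\asymp D$ by Theorem \ref{main1} and \eqref{star}. So $D'\in\cC$. The rest is the equivalence $(1)\Leftrightarrow(4)$ of Theorem \ref{main1}. In particular the fibers of $\pi|_\cC$, and hence $\delta$, do not depend on the choice of the Iitaka fibration.

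\smallskip
\noindent(2) Choose $D_0,\dots,D_\delta\in\cC$ with affinely independent images under $\pi$, and let $D_*\in\cC$ be their barycenter. The divisors $D_i-D_0$ are numerically trivial and supported on $\Supp D_*$. Perturbing them, we obtain numerically trivial $\Q$-divisors $\lambda_1,\dots,\lambda_\delta$ supported on $\Supp D_*$ such that the $\pi(\lambda_i)$ are linearly independent. On a higher birational model of $X'$ they become split, and their horizontal parts remain independent. Proposition \ref{relative} gives $\kappa(D_*)+\delta\le\nuB(D_*)$. Both $\kappa$ and $\nuB$ are constant on $\cC$, so (2) follows.

\smallskip
\noindent(3) Every effective divisor is $\asymp$ to an effective Cartier divisor. Deformation equivalent divisors are $\asymp$ to each other by Theorem \ref{main1}. Since $\Div_X$ has countably many connected components, there are at most countably many cells.

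Choose a cell $\cC$ for which the pair $(\kappa,\delta)$ is lexicographically maximal. Let $D\in\cC$ and $D'\in|\xi|$. The divisors $(1-t)G+tD'$ with $G\in\cC$ and $0<t<1$ lie in one cell $\cC'$. We have $K(D)\subseteq K(D+D')$. Equality holds because $\kappa$ is maximal and $K(D)$ is algebraically closed in $k(X)$. So the same map $\pi$ serves for $\cC$ and $\cC'$, and $\delta(\cC')\le\delta(\cC)$. The closure of $\pi(\cC')$ contains $\pi(\cC)$ and $\pi(D')$. Consequently
\begin{equation}\label{span}
\pi(D')\text{ lies in the affine span of }\pi(\cC).
\end{equation}
By openness, for small $t>0$ there is $G\in\cC$ with $\pi((1-t)D+tD')=\pi(G)$. Theorem \ref{main1} gives $(1-t)D+tD'\asymp G\asymp D$, so $D'\preceq cD$ for some $c>0$. Thus $\cC=\cC_{\max}$ is the largest cell.

If $\delta(\cC_{\max})=0$, then $\pi(D')=\pi(D)$ by \eqref{span}, and $D'$ has the same bodies as $D$ by Theorem \ref{main1}. The converse follows from (1).

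\smallskip
\noindent(4) We return to an arbitrary cell, and may assume $\delta\ge1$. Keep $D_*$ and $\lambda_i$ from (2), and let $W$ be the $\Q$-span of the $\lambda_i$. We have $D_*+\lambda\in\cC$ for small $\lambda\in W_\R$. By dimension, the affine span of $\pi(\cC)$ is therefore $\pi(D_*)+\pi(W_\R)$.

Take a smooth alteration $\widetilde X\to X'$, birational in characteristic zero, such that $E:=\Supp g^*D_*$ has simple normal crossings. Here $g\colon\widetilde X\to X$ is the composite map.

We claim that some point $x\in\widetilde X$ over the generic point $\eta$ of $Z$ lies in $\Supp g^*\lambda$ for all nonzero $\lambda\in W$. By noetherianity, it suffices to treat a finite set $\Sigma$ of such $\lambda$. Take a basis $\mu_1,\dots,\mu_\delta$ of $W$ adapted to $\Sigma$, and a birational model $X''$ of $X'$ on which it is split. By Proposition \ref{relative}, the $\mu_i^+$ have a common point on $X''$ over $\eta$. Lift this point to an alteration of $X'$ dominating both $X''$ and $\widetilde X$. By \eqref{adapted}, the lift lies in the support of the pull-back of every $\lambda\in\Sigma$. Its image in $\widetilde X$ is the required point.

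By the claim, the multiplicities along the components of $E$ through $x$ define an injective linear map on $W$. So we can select $\delta$ of these components, $E_1,\dots,E_\delta$, such that
\[
p(G):=(\mult_{E_1}g^*G,\dots,\mult_{E_\delta}g^*G)
\]
restricts to an isomorphism $W_\R\to\R^\delta$. Each $E_i$ dominates $Z$, so $p(G)$ depends only on $\pi(G)$. Hence $p$ identifies the affine span of $\pi(\cC)$ with $\R^\delta$. We use this identification, so that $\pi=p$ on $\cC$.

For $i\le\delta$, let $\widetilde Y_i$ be the component of $E_1\cap\dots\cap E_i$ through $x$. Complete this chain to an admissible flag $\widetilde Y_\bullet$. The generic point $y$ of $\widetilde Y_\delta$ lies over $\eta$, and the only components of $E$ through $y$ are $E_1,\dots,E_\delta$.

Let $D\in\cC$ and $G\in|g^*D|_\R$. By Lemma \ref{iitaka} (1), $g^*D$ is supported on $E$ over a neighborhood of $\eta$. By Lemma \ref{rational} (1), $G-g^*D$ is a real combination of divisors of elements of $K(g^*D)^*$. These functions are algebraic over $k(Z)$ by \eqref{integral}, so they are units in the normal ring $\cO_{\widetilde X,y}\supseteq k(Z)$. Thus $G=\sum_{i\le\delta}p(D)_iE_i$ near $y$. The first $\delta$ coordinates of $\nu_{\widetilde Y_\bullet}(G)$ are therefore $p(D)$, which proves (4).
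\end{proof}

The theorem of Choi--Park--Won is the case in which the bound is zero.

\begin{corollary}\label{abundant}
Let $D,D'$ be effective divisors on $X$ with $\kappa(D)=\nuB(D)$. Then $D\equiv D'$ if and only if $\ok(D)=\ok(D')$ for every admissible flag $Y_\bullet$.
\end{corollary}

\begin{proof}
By Lemma \ref{rational} (2), the members of the largest cell in the class of $D$ have Iitaka dimension at least $\kappa(D)=\nuB(D)$. So $\delta(\cC_{\max})=0$ by Theorem \ref{main2} (2). Now apply parts (3) and (1) of that theorem.
\end{proof}

We close with two examples over $\CC$. In both, $C$ is an elliptic curve.

\begin{example}\label{ex1}
The bound in Theorem \ref{main2} (2) is attained for all integers $0\le\kappa<\nu<n$. Put $d:=\nu-\kappa$, and choose $L_1,\dots,L_d\in\Pic^0(C)$ linearly independent over $\Z$. Let
\[
V:=\PP_C(\cO_C\oplus L_1\oplus\dots\oplus L_d),
\]
and let $E_0,\dots,E_d$ be its coordinate hyperplane bundles. They have no common point, and each is numerically equivalent to $\cO_V(1)$. So $\cO_V(1)$ is nef of numerical dimension $d$. Moreover,
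\[
\cO\Big(V\setminus\bigcup E_i\Big)=\bigoplus_{u\in\Z^d}H^0(C,L_1^{u_1}\otimes\dots\otimes L_d^{u_d})=\CC.
\]
Let $X:=V\times\PP^\kappa\times\PP^{n-\nu-1}$. Let $H$ be the pull-back of a hyperplane of $\PP^\kappa$, with $H=0$ if $\kappa=0$. Consider the divisors
\[
D_t:=t_0E_0+\dots+t_dE_d+H\qquad\Big(t_i>0,\ \sum t_i=1\Big)
\]
on $X$. They are nef, they lie in one cell $\cC$, and $\nuB(D_t)=d+\kappa=\nu$. Their Iitaka fibration is the projection to $\PP^\kappa$, and their horizontal parts are $\sum t_iE_i$. Hence $\delta(\cC)=d=\nu-\kappa$. For $n=2$, this is the classical ruled surface with two disjoint homologous sections that are not fibers of a morphism to a curve (cf.\ \cite{To}).
\end{example}

\begin{example}\label{ex2}
Let $L\in\Pic^0(C)$ be non-torsion, and let $X:=\PP_C(\cO_C^{\oplus2}\oplus L^{\oplus2})$. Denote by $x_0,x_1$ and $y_0,y_1$ the fiber coordinates corresponding to the two pairs of summands. For $0<t<1$, put
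\[
D_t:=(1-t)\{x_0=0\}+t\{y_0=0\}.
\]
These divisors are numerically equivalent. Both components move in pencils without fixed part, so $N_s(D_t)=0$. As in Example \ref{ex1}, we find $\cO(X\setminus\Supp D_t)=\CC[x_1/x_0,y_1/y_0]$. So all $D_t$ have the same Iitaka fibration $X'\to\PP^1\times\PP^1$, where $f\colon X'\to X$ blows up the disjoint surfaces $\{x_0=x_1=0\}$ and $\{y_0=y_1=0\}$.

The two exceptional divisors $F_x,F_y$ are horizontal, and
\[
(f^*D_t)^\hor=(1-t)F_x+tF_y.
\]
By Theorem \ref{main1}, any two of the divisors $D_t$ are distinguished by their valuative Okounkov bodies for some admissible flag on $X$.
\end{example}

\end{document}
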